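\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\ol}{\overline}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}

\title{Asymptotic stability of multiwave patterns of arbitrary strength\\ for a compressible gas with degenerate viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the large-time behavior of a one-dimensional barotropic gas with a viscosity of $p$-Laplacian type, $p>1$. Shock profiles then have compact transition layers, outside which the linearized equations have no dissipation. For $1<p\le2$, which includes the quadratic viscosity of von Neumann and Richtmyer, we prove that every Riemann pattern without vacuum is asymptotically stable under small perturbations, up to shifts of the shocks. The shocks and rarefaction waves may be arbitrarily strong, the pressure is any decreasing strictly convex function, and the viscosity coefficient is any positive function of the specific volume. For $p>2$ the same holds if the Mach number of each shock satisfies $p(1-\mathrm{Ma}^{-2})\le2$. A restriction of this kind is necessary: if $p(1-\mathrm{Ma}^{-2})\ge4$, the profile is spectrally unstable for a suitable viscosity coefficient. The proof combines a weighted relative entropy with an estimate showing that a shock layer reflects less acoustic energy than it receives.
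\end{abstract}

\section{Introduction and main theorems}

This paper is concerned with a barotropic gas whose viscosity is of $p$-Laplacian type with $p>1$. In Lagrangian coordinates the Cauchy problem reads
\begin{equation}\label{CP}
\left\{\begin{array}{ll}
\pt v-\px u=0, &\\[3pt]
\pt u+\px P(v)=\px\bigl(\mu(v)\,|\px u|^{p-1}\px u\bigr)\quad&(t>T,\ x\in\R),\\[3pt]
(v,u)(T,x)=(v_0,u_0)(x)\to(v_\pm,u_\pm)&(x\to\pm\infty).
\end{array}\right.
\end{equation}
Here $v>0$ is the specific volume, $u$ is the velocity, and we write $w=(v,u)$. The initial time $T\ge1$ is a parameter. The pressure $P$ and the coefficient $\mu$ are smooth on $(0,\infty)$, with $P'<0$, $P''>0$ and $\mu>0$. We put
\[
c(v)=\sqrt{-P'(v)},\qquad \sigma(y)=|y|^{p-1}y,\qquad \Sigma=\mu(v)\sigma(\px u),\qquad S=\Sigma-P(v),
\]
and denote by $S_0$ the initial value of the stress $S$. The choice $\mu=\mu_0v^{-p}$ describes a dilatant power-law fluid. The choice $p=2$, $\mu=\mu_0/v$ is the artificial viscosity of von Neumann and Richtmyer \cite{vNR}. They introduced it for the full equations of gas dynamics, computed the shock profile, and discussed stability by freezing the coefficients.

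One expects the solution to approach a viscous version of the solution of the inviscid Riemann problem with states $w_\pm$. We assume that this solution has no vacuum. It then consists of a 1-wave from $w_-$ to a state $w_*$ and a 2-wave from $w_*$ to $w_+$, each of which is a shock, a rarefaction wave, or absent (see \cite{Sm}). The reflection $(x,u)\mapsto(-x,-u)$ preserves the equations and exchanges the two families, so we only describe the 2-wave.

If $v_+<v_*$, it is the rarefaction wave $w^r(x/t)$. This equals $w_*$ for $x\le c(v_*)t$, equals $w_+$ for $x\ge c(v_+)t$, and in between is given by
\begin{equation}\label{rar}
c(v^r)=x/t,\qquad u^r=u_*-\int_{v_*}^{v^r}c(y)\dd y .
\end{equation}
If $v_+>v_*$, it is a shock, whose speed $s$ satisfies
\[
s^2=\frac{P(v_*)-P(v_+)}{v_+-v_*},\qquad c(v_+)<s<c(v_*).
\]
Its viscous profile $(V,U)(\xi)$, $\xi=x-st$, is determined by
\begin{equation}\label{prof}
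U=u_*-s(V-v_*),\qquad \mu(V)(sV')^p=g(V):=P(v_*)-P(V)-s^2(V-v_*).
\end{equation}
Since $p>1$, the end states are reached at a finite distance. We normalize the profile so that $V=v_*$ for $\xi\le0$, $V=v_+$ for $\xi\ge\ell$, and $V'>0$ in the \emph{layer} $0<\xi<\ell$. To each shock we attach the number
\begin{equation}\label{Theta}
\Theta=p\,(1-\mathrm{Ma}^{-2})\in(0,p),
\end{equation}
where $\mathrm{Ma}$ is the upstream Mach number, equal to $s/c(v_+)$ for a 2-shock.

For the scalar equation $\pt u+\px f(u)=\mu\,\px\sigma(\px u)$, Matsumura--Nishihara \cite{MN94a} proved convergence to a rarefaction wave. Yoshida \cite{Y14} proved convergence to a multiwave pattern of rarefaction waves and a contact wave when $f$ is affine on an interval. Both results allow large data. For nonlinear viscosities that do not degenerate, see \cite{MY} on rarefaction waves and \cite{Y18} on shocks.

For the system \eqref{CP} with $p=1$, the study of shocks and rarefaction waves goes back to Matsumura--Nishihara \cite{MN85,MN86}. Single shocks of arbitrary amplitude were treated through the antiderivative of the perturbation by Vasseur--Yao \cite{VY} and He--Huang \cite{HH}, and Mascia--Zumbrun \cite{MZ} derived nonlinear from spectral stability. The combination of a weak shock and a rarefaction wave was settled by Kang--Vasseur--Wang \cite{KVW}, using the weighted relative entropy with shifts of Kang--Vasseur \cite{KV}. Recent developments include large perturbations \cite{ZZ} and weak shocks of general systems \cite{KMV}. All these results use a dissipation that is quadratic in the gradient. For the system with $p>1$ there is an existence theory (see \cite{LYZ} and the references there), but we know of no stability theorem for its shock profiles, even for weak ones.

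Our aim is to treat all Riemann patterns of \eqref{CP}, with no smallness of the waves. There are three obstacles. First, outside the layers the only dissipation is the integral of $|\px u|^{p+1}$. It controls no quadratic term, so the antiderivative method does not close. Second, the viscous term is not a time derivative, so there is no effective velocity to provide a uniform estimate of $\px v$. Third, in the linearized problem the energy of \cite{VY,HH} acquires a weight that changes sign in the layer as soon as $\Theta>1$.

We define the asymptotic state by
\begin{equation}\label{pattern}
\tilde w=(\tilde v,\tilde u)=w_1+w_2-w_* .
\end{equation}
Here $w_2$ is $w^r(x/t)$, or $(V,U)(x-st-X(t))$ with a shift $X$ satisfying $X(T)=0$, or the constant $w_*$. The 1-wave $w_1$ is defined in the same way after reflection, with its own shift. We write $\sum$ for the sum over the shocks that are present. We put $\iota=1$ if there is a rarefaction wave and $\iota=0$ otherwise.

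By a \emph{solution} on $[t_0,t_1]$ we mean a continuous distributional solution with
\[
v,\ 1/v,\ \px u\in L^\infty,\qquad \pt w,\ \px w\in L^\infty(t_0,t_1;L^2),\qquad \pt S\in L^2(t_0,t_1;L^2).
\]

\begin{theorem}[Main Theorem]\label{main}
Let $p>1$, and suppose that each shock in the Riemann solution satisfies $\Theta\le2$. This is always true if $p\le2$. For every $K>0$ there is $\varepsilon_0>0$ with the following property. If
\begin{equation}\label{data}
\varepsilon^2:=\|w_0-\tilde w(T)\|_{H^1}^2+\iota\,T^{1-p}\le\varepsilon_0^2,\qquad \|\px S_0\|_{L^2}\le K,
\end{equation}
then \eqref{CP} has a unique global solution, and there are $C^1$ shifts such that
\begin{equation}\label{bound}
\sup_{t\ge T}\|(w-\tilde w)(t)\|_{L^2}^2+\int_T^\infty\Bigl(\|\px(u-\tilde u)\|_{L^{p+1}}^{p+1}+\sum|\dot X|^2\Bigr)\dd t\le C\varepsilon^2
\end{equation}
with $C$ independent of $K$ and $T$, and
\begin{equation}\label{asym}
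\lim_{t\to\infty}\Bigl(\|(w-\tilde w)(t)\|_{L^\infty}+\|\px(u-\tilde u)(t)\|_{L^\infty}+\sum|\dot X(t)|\Bigr)=0 .
\end{equation}
\end{theorem}

The second theorem shows that a restriction on $\Theta$ cannot be avoided at this level of generality.

\begin{theorem}\label{inst}
Suppose that a shock satisfies $\Theta\ge4$. Then there is a smooth positive function $\mu$ for which the linearization of \eqref{CP} about the profile has an eigenvalue with positive real part and an eigenfunction in $L^2(\R)$.
\end{theorem}

\begin{remark}
Theorem \ref{main} requires no zero-mass condition and no spatial weight, and \eqref{bound} gives $X(t)=o(\sqrt t)$. The condition on $T$ says that a rarefaction fan is initially wide; without a fan one may take $T=1$. The bound on $\px S_0$ is not a smallness condition, and it follows from a bound on $\|\px^2u_0\|_{L^2}$. We do not treat large perturbations or the energy equation. Nor do we decide stability when $2<\Theta<4$, or when $\Theta>2$ and $\mu=\mu_0v^{-p}$.
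\end{remark}

The proof uses a weighted relative entropy with shifts, as in \cite{KV,KVW}, but we do not ask it to decrease. We show instead that its production in a layer has a good sign after integration in time. This is reduced to an inequality at each frequency, in the spirit of the theory of dissipative systems \cite{W}. The heart of the matter is Lemma \ref{rigid}. It uses a linearized form of the effective velocity of \cite{VY,HH}, a new quadratic form in the supersonic part of the layer, and a singular weight reminiscent of \cite{MN94b}. Pointwise bounds come from the regularity of the stress and an ordinary differential equation for $v$, an idea of Hoff \cite{H}.

Section 2 collects properties of the waves. Section 3 introduces the shifts, states the uniform estimates and proves existence. The uniform estimates are proved in Sections 4 and 5, the asymptotic behavior in Section 6, and Theorem \ref{inst} in Section 7.

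\smallskip
\noindent{\bf Some Notation.}\quad The letters $C$ and $\kappa$ stand for large and small positive constants that depend only on $p,P,\mu,w_\pm$, unless stated otherwise. Constants $C_K$ may also depend on $K$. We write $f_1\sim f_2$ if $\kappa f_1\le f_2\le Cf_1$. A prime on a function of $\xi$ means $\mathrm d/\mathrm d\xi$, and a bar denotes complex conjugation. Formulas involving a shock are written for the 2-shock. Those for the 1-shock follow by reflection.

\section{Preliminaries}

The first lemma is immediate from \eqref{rar}, since $c$ has a negative derivative.

\begin{lemma}\label{Lrar}
The rarefaction wave is a Lipschitz solution of the inviscid system for $t\ge1$. Its first derivatives are $O(1/t)$ and are supported in an interval of length $Ct$. Moreover $\pt v^r=\px u^r\ge0$.
\end{lemma}

Along a shock profile we write $c=c(V)$ and
\[
b=p\,\mu(V)|U'|^{p-1},\qquad \gamma=\mu'(V)\sigma(U').
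\]
The linearization of the stress at the profile, in the direction $(\phi,\psi)$, is
\begin{equation}\label{tau}
\tau=(c^2+\gamma)\phi+b\psi' .
\end{equation}
Outside the layer $b=\gamma=0$, and we set $\tau=c^2\phi$. Let $q=p/(p-1)$ and $d=\min(\xi,\ell-\xi)$.

\begin{lemma}\label{Lprof}
The profile is $C^1$ on $\R$ and smooth in the layer, where
\begin{gather}
g(V)\sim d^{\,q},\qquad V'\sim d^{\,q-1},\qquad b\sim d,\qquad |\gamma|\le Cb,\label{sizes}\\
\beta:=bV'=\frac ps\,g(V),\qquad k:=c^2+\gamma+sb'=s^2+p\,g'(V).\label{k}
\end{gather}
The function $k$ decreases strictly from a value above $s^2$ to $s^2(1-\Theta)$. The pair $(\phi,\psi)=(V',U')$ satisfies $s\phi+\psi=0$ and $s\psi+\tau=0$.
\end{lemma}

\begin{proof}
We have $g'(v)=c(v)^2-s^2$, so $g$ is strictly concave with simple zeros at $v_*$ and $v_+$. Integrating $\mathrm d\xi=s(\mu/g)^{1/p}\mathrm dV$ gives $d\sim g^{1-1/p}$, and \eqref{sizes} follows. Differentiating \eqref{prof} gives $sb'=(p-1)g'(V)-\gamma$, which yields \eqref{k}. Finally, $sV+U$ and $sU+\mu(V)\sigma(U')-P(V)$ are constant, and we differentiate them.
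\end{proof}

The function $\int_0^1\sigma'(y_0+ry)\dd r$ of $(y_0,y)$ is continuous, homogeneous of degree $p-1$, and positive away from the origin. Hence there is $\theta_0\in(0,1)$ such that, for $y\neq0$,
\begin{equation}\label{mono}
\theta_0\bigl(p|y_0|^{p-1}+|y|^{p-1}\bigr)\le\frac{\sigma(y_0+y)-\sigma(y_0)}{y}\le C\bigl(|y_0|^{p-1}+|y|^{p-1}\bigr).
\end{equation}
We also use a standard embedding. If $\int_y^{y+1}|\px f|^2\dd x\le L^2$ and $\int_t^{t+1}\int_y^{y+1}|\pt f|^2\dd x\dd t'\le L^2$ for all $t,y$, then
\begin{equation}\label{holder}
|f(t,x)-f(t',x')|\le CL\bigl(|x-x'|^{1/2}+|t-t'|^{1/4}\bigr)\qquad(|x-x'|,\ |t-t'|\le1).
\end{equation}
To see this, compare $f$ with its averages over intervals of length $|t-t'|^{1/2}$. In particular, the stress of a solution is uniformly continuous, because $\px S=\pt u$.

Next, let $w$ be a solution, and let $\tilde w$ satisfy
\[
\pt\tilde v=\px\tilde u-f_1,\qquad \pt\tilde u=\px\tilde S-f_2,\qquad \tilde S=\tilde\Sigma-P(\tilde v),
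\]
for some $f_1,f_2,\tilde\Sigma$. Put $(\phi,\psi)=w-\tilde w$ and
\[
\cE=\frac{\psi^2}2+\int_{\tilde v}^v\bigl(P(\tilde v)-P(y)\bigr)\dd y,\qquad P(v|\tilde v)=P(v)-P(\tilde v)-P'(\tilde v)\phi\ge0 .
\]
If $v$ and $\tilde v$ stay in a compact subset of $(0,\infty)$, then $\cE\sim\phi^2+\psi^2$. The chain rule gives
\begin{equation}\label{rel}
\pt\cE=\px\bigl(\psi(S-\tilde S)\bigr)-\px\psi\,(\Sigma-\tilde\Sigma)-P(v|\tilde v)\,\pt\tilde v+f_2\psi-f_1\bigl(P(v)-P(\tilde v)\bigr).
\end{equation}

\begin{lemma}\label{diff}
Let $w$ and $\tilde w$ be two solutions whose difference is initially in $L^2$. Let $\chi=1$ or $\chi=e^{-|x-y|}$. Then for $t'\le t$,
\[
\int\chi|w-\tilde w|^2(t)\dd x+\int_{t'}^t\!\!\int\chi|S-\tilde S|^2\le Ce^{C(t-t')}\int\chi|w-\tilde w|^2(t')\dd x,
\]
where $C$ depends only on the bounds for $v,1/v,\px u$ of the two solutions. The condition $\px v\in L^2$ is not needed here.
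\end{lemma}

\begin{proof}
Let $\Delta=\sigma(\px u)-\sigma(\px\tilde u)$. Then $\Sigma-\tilde\Sigma=\mu(v)\Delta+O(|\phi||\px\tilde u|^p)$, and \eqref{mono} gives $\Delta^2+|\px\tilde u|^{2p}|\px\psi|^2\le C\Delta\,\px\psi$. Hence
\[
\px\psi\,(\Sigma-\tilde\Sigma)\ge\kappa|S-\tilde S|^2-C\phi^2 .
\]
Integrate \eqref{rel}, with $f_1=f_2=0$, against $\chi$. Then use $|\chi'|\le\chi$, Young's inequality and Gronwall's inequality.
\end{proof}

\section{Reformulation of the problem}

We begin with local existence, which is proved at the end of this section.

\begin{theorem}\label{local}
Let $w_0$ be bounded, with $\inf v_0>0$ and $\px w_0,\px S_0\in L^2$. Then \eqref{CP} has a unique solution on $[T,T+t_0]$. The time $t_0\in(0,1]$ and a bound for $\|\pt w\|_{L^\infty L^2}+\|\pt S\|_{L^2L^2}$ depend only on bounds for $\|v_0\|_{L^\infty}$, $\|1/v_0\|_{L^\infty}$, $\|\px u_0\|_{L^2}$ and $\|\px S_0\|_{L^2}$.
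\end{theorem}

For each shock, let $I=(0,\ell+1)$. Let $\cH$ be the Hilbert space of complex pairs $z=(\phi,\psi)$ on $I$ such that $\psi\in H^1_{\rm loc}(0,\ell)$ and
\[
\|z\|_\cH^2=\int_I|z|^2\dd\xi+\int_0^\ell b|\psi'|^2\dd\xi<\infty .
\]
With constants $\Lambda,A\ge1$ to be fixed in Section 4, we define a weight and a linear functional by
\[
a(\xi)=\begin{cases}1&(\xi\le0),\\ e^{\Lambda\xi}&(0\le\xi\le\ell),\\ e^{\Lambda\ell}+A\min(\xi-\ell,1)&(\xi\ge\ell),\end{cases}
\qquad Y(z)=\int_0^\ell aV'(c^2\phi-s\psi)\dd\xi .
\]
Given a solution, the shift is defined by
\begin{equation}\label{shift}
\dot X=-Y(z(t)),\quad X(T)=0,\qquad z(t,\xi)=w(t,\xi+st+X(t))-(V,U)(\xi).
\end{equation}
The right-hand side is continuous in $t$ and Lipschitz in $X$, so $X$ is a well-defined $C^1$ function.

As long as $|\dot X|\le s/2$ for each shock, the 2-wave varies only in $x>0$ and the 1-wave only in $x<0$. The waves therefore do not interact, and the pattern \eqref{pattern} satisfies
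\begin{equation}\label{pateq}
\pt\tilde v=\px\tilde u-\sum\dot XV',\qquad \pt\tilde u=\px\tilde S-\sum\dot XU',\qquad \tilde S=\tilde\Sigma-P(\tilde v).
\end{equation}
Here $\tilde\Sigma=\mu(\tilde v)\sigma(\px\tilde u)$ in the layers and $\tilde\Sigma=0$ elsewhere. Both $\tilde w$ and $\tilde S$ are uniformly Lipschitz in $(t,x)$. We put $(\phi,\psi)=w-\tilde w$, so that $z$ is the restriction of $(\phi,\psi)$ to the moving interval $st+X+I$. Define
\[
N(t)=\|\phi\|_{L^\infty}+\|S-\tilde S\|_{L^\infty}+\sum|\dot X|,\qquad
\cD(t)=\|\px\psi\|_{L^{p+1}}^{p+1}+\sum\|z\|_\cH^2 .
\]
The function $N$ is continuous. Since
\begin{equation}\label{ux}
\px u=\sigma^{-1}\Bigl(\frac{S+P(v)}{\mu(v)}\Bigr),
\end{equation}
smallness of $N$ implies that $\px u$ is bounded and that $\px\psi$ is uniformly small outside the fans. Wherever $\phi$ is small and $\px\psi$ is bounded, Lemma \ref{Lrar} gives
\begin{equation}\label{Spt}
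|S-\tilde S|\le C\bigl(|\phi|+|\px\psi|+\iota/t\bigr).
\end{equation}

The number $N(T)$ is small for small $\varepsilon$. Indeed, every interval of length $\varepsilon$ contains a point where $|\px\psi(T)|\le\varepsilon^{1/2}$, and $\|\px(S-\tilde S)(T)\|_{L^2}\le K+C$. Thus \eqref{Spt} gives
\begin{equation}\label{N0}
N(T)\le C_K\varepsilon^{1/2}+C\iota/T,\qquad \iota/T\le\varepsilon^{2/(p-1)} .
\end{equation}

\begin{proposition}[uniform estimates I]\label{P1}
Assume that each shock satisfies $\Theta\le2$. There are $\Lambda,A,C$ and $\delta>0$ such that, if $N\le\delta$ on $[T,t_1]$, then
\[
\|(\phi,\psi)(t)\|_{L^2}^2+\int_T^t\cD\dd t'\le C\varepsilon^2\qquad(T\le t\le t_1).
\]
\end{proposition}

\begin{proposition}[uniform estimates II]\label{P2}
Assume in addition \eqref{data} with $\varepsilon_0=\varepsilon_0(K)$ small. Then the following statements hold on $[T,t_1]$.

{\rm(i)} Both $u$ and $S$ satisfy \eqref{holder} with $L=C_K$.

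{\rm(ii)} For $t'\le t$,
\[
\|\phi(t)\|_{L^\infty}\le Ce^{-\kappa(t-t')}\|\phi(t')\|_{L^\infty}+C\sup_{[t',t]}\Bigl(\|S-\tilde S\|_{L^\infty}+\sum|\dot X|\Bigr)+\frac{C\iota}{t'} .
\]

{\rm(iii)} $N\le\delta/2$.
\end{proposition}

These propositions give global existence. Let $t^*$ be the supremum of the times up to which the solution exists with $N\le\delta$. By \eqref{N0}, $t^*>T$. Suppose $t^*<\infty$. Lemma \ref{diff} with $\chi=1$, applied to translates of $w$ in $t$ and in $x$, bounds $\|\pt w\|_{L^2}$ and $\|\px w\|_{L^2}$ on $[T,t^*)$. Hence $\|\px S\|_{L^2}$ is bounded too, and Theorem \ref{local} continues the solution beyond $t^*$. By (iii), $N\le\delta$ persists for a while, which is a contradiction. So $t^*=\infty$. Since $|\dot X|\le C\|z\|_{L^2(I)}$, Proposition \ref{P1} gives \eqref{bound}.

\begin{proof}[Proof of Theorem \ref{local}]
Uniqueness follows from Lemma \ref{diff}. For existence we discretize in space on a staggered grid with mesh $h\in(0,1]$:
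\[
\dot v_j=\frac{u_{j+1}-u_j}h,\qquad \dot u_j=\frac{S_j-S_{j-1}}h,\qquad S_j=\mu(v_j)\sigma(\dot v_j)-P(v_j).
\]
By \eqref{ux}, $\px u_0$ is continuous. Take $u_j(T)=u_0(jh)$ and $v_j(T)=v_0(x_j)$, where $x_j\in(jh,jh+h)$ is chosen so that $\dot v_j(T)=\px u_0(x_j)$. Then $S_j(T)=S_0(x_j)$. Therefore
\[
W=h\sum_j\bigl(\dot u_j^2+c(v_j)^2\dot v_j^2\bigr)
\]
is initially at most $C(\|\px u_0\|_{L^2}^2+\|\px S_0\|_{L^2}^2)$. The increments of $(v_j,u_j)$ solve an ordinary differential equation in $l^2(\mathbb Z)^2$ with a $C^1$ vector field. Summation by parts gives
\[
\frac12\dot W+h\sum_j\mu(v_j)\sigma'(\dot v_j)\ddot v_j^2=h\sum_j\bigl((cc')(v_j)\dot v_j^3-\mu'(v_j)\sigma(\dot v_j)\dot v_j\ddot v_j\bigr).
\]
Suppose that all $v_j$ stay in $[\frac12\inf v_0,2\sup v_0]$. Each block of $\lceil1/h\rceil$ consecutive indices contains one with $|\dot v_j|\le CW^{1/2}$, and $S_j$ varies by at most $CW^{1/2}$ in the block. Hence $|\dot v_j|\le C(1+W)^{1/2}$ for all $j$, and Young's inequality gives
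\[
\dot W+h\sum_j\mu(v_j)\sigma'(\dot v_j)\ddot v_j^2\le C(1+W)^{(p+3)/2}.
\]
So on a time interval independent of $h$ the supposition remains true, and $W$, $\sup_j|\dot v_j|$ and $\int h\sum_j\dot S_j^2\dd t$ are bounded.

By \eqref{holder}, the piecewise linear interpolants of $u_j$ and $S_j$ converge locally uniformly along a subsequence. Let $v^h,S^h$ be the piecewise constant interpolants, and put $r(v)=\int_1^v\mu(y)^{1/p}\dd y$. At each $x$,
\begin{equation}\label{ode}
\pt r(v^h)=\sigma^{-1}\bigl(S^h+P(v^h)\bigr).
\end{equation}
The right-hand side is decreasing in $v^h$ and uniformly continuous in $S^h$. Hence $v^h$, and then $\pt v^h$, also converge locally uniformly. The limit solves \eqref{CP} with the stated bounds. Finally, Lemma \ref{diff} applied to translates in $x$ gives $\px v\in L^\infty L^2$.
\end{proof}

\section{Uniform estimates I}

In this section we prove Proposition \ref{P1}. For $z\in\cH$ and a function $\theta$ on the layer, define
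\begin{gather*}
E(z)=\frac12\int_Ia\bigl(|\psi|^2+c^2|\phi|^2\bigr)\dd\xi,\qquad J=\frac s2\bigl(|\psi|^2+c^2|\phi|^2\bigr)+\re(\ol\psi\tau),\\
B(z;\theta)=\int_Ia'J\dd\xi+\int_0^\ell a\Bigl(\theta b|\psi'|^2+\gamma\re(\phi\ol{\psi'})+\frac s2(c^2)'|\phi|^2\Bigr)\dd\xi+|Y(z)|^2 .
\end{gather*}
Let $\theta_A=1$ where $d\ge1/A$ and $\theta_A=\theta_0$ elsewhere, and put $B(z)=B(z;\theta_A)$. This is a bounded Hermitian form on $\cH$. We shall use the linear system
\begin{equation}\label{lin}
\pt\phi=(s\phi+\psi+F)'-Y(z)V',\qquad \pt\psi=(s\psi+\tau+G)'-Y(z)U'\qquad(\xi\in I),
\end{equation}
on which no boundary condition is imposed.

On the whole line, let the weight $a$ be $a(x-st-X)$ for $x>0$ if the 2-wave is a shock, and $1$ if it is not. Define it by reflection for $x<0$. Put $\mathscr E(t)=\int a\cE\dd x\sim\|(\phi,\psi)\|_{L^2}^2$. Below, $o(1)$ denotes a quantity that tends to $0$ with $\delta$, uniformly in all variables, for fixed $\Lambda$ and $A$. The proposition follows from two lemmas.

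\begin{lemma}\label{nonlin}
If $N\le\delta$ and $\delta$ is small, then
\begin{equation}\label{en}
\frac{\mathrm d\mathscr E}{\mathrm dt}+\sum B(z)+\kappa\|\px\psi\|_{L^{p+1}}^{p+1}\le o(1)\cD+C\iota\,t^{-p}.
\end{equation}
Moreover each $z$ solves \eqref{lin} with $\|(F,G)\|_{L^2(I)}^2\le o(1)\cD$.
\end{lemma}

\begin{lemma}\label{causal}
Let $\Theta\le2$. There are $\Lambda,A,C$ such that every solution $z\in C([t',t''];L^2(I))\cap L^2(t',t'';\cH)$ of \eqref{lin}, with $F,G\in L^2$, satisfies
\[
\frac1A\int_{t'}^{t''}\|z\|_\cH^2\dd t\le E(z(t''))+\int_{t'}^{t''}\Bigl(B(z)+A\|(F,G)\|_{L^2(I)}^2\Bigr)\dd t+C\|z(t')\|_{L^2(I)}^2 .
\]
\end{lemma}

It is essential that the coefficient of $E(z(t''))$ is exactly $1$. Integrate \eqref{en} over $[T,t]$ and apply Lemma \ref{causal}. Since $\sum E(z)\le(1+o(1))\mathscr E$, we obtain
\[
\kappa\int_T^t\cD\le C\varepsilon^2+o(1)\mathscr E(t)+o(1)\int_T^t\cD .
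\]
On the other hand, \eqref{en} and $|B(z)|\le C\cD$ give $\mathscr E(t)\le C\varepsilon^2+C\int_T^t\cD$. For small $\delta$ these two inequalities prove Proposition \ref{P1}.

\begin{proof}[Proof of Lemma \ref{nonlin}]
By \eqref{rel} and \eqref{pateq},
\begin{equation}\label{id}
\begin{aligned}
\frac{\mathrm d\mathscr E}{\mathrm dt}={}&-\int a\,\px\psi\,(\Sigma-\tilde\Sigma)\dd x-\int aP(v|\tilde v)\,\pt\tilde v\dd x\\
&-\sum\int_Ia'\bigl((s+\dot X)\cE+\psi(S-\tilde S)\bigr)\dd\xi-\sum\dot X\int_IaV'\bigl(s\psi+P(v)-P(V)\bigr)\dd\xi .
\end{aligned}
\end{equation}
Outside the layers we have $\tilde\Sigma=0$ and $\pt\tilde v\ge0$. There \eqref{mono} gives
\[
\px\psi\,\Sigma\ge\mu(v)\bigl(\theta_0|\px\psi|^{p+1}-|\px\psi||\px\tilde u|^p\bigr)\ge\kappa|\px\psi|^{p+1}-C|\px\tilde u|^{p+1}.
\]
By Lemma \ref{Lrar}, the last term contributes at most $C\iota t^{-p}$.

On $I$ we have $\phi,\psi'=o(1)$. With $\Delta=\sigma(U'+\psi')-\sigma(U')$,
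\[
\Sigma-\tilde\Sigma=\mu(v)\Delta+\gamma\phi+O(b\phi^2).
\]
In the layer we claim that
\begin{equation}\label{diss}
\mu(v)\Delta\,\psi'\ge(\theta_A-o(1))\,b|\psi'|^2+\kappa|\psi'|^{p+1}.
\end{equation}
Where $d<1/A$ this follows from \eqref{mono}. Where $d\ge1/A$, the function $|U'|$ is bounded below. So the left-hand side is $(1+o(1))b|\psi'|^2$, while $|\psi'|^{p+1}=o(1)b|\psi'|^2$. This proves \eqref{diss}.

Next put $R=S-\tilde S-\tau=\mu(v)\Delta-b\psi'+O(\phi^2)$. The quantity $|\mu(v)\Delta-b\psi'|$ is at most $o(1)|\psi'|$, by the continuity of $\sigma'$. It is also at most $C(b+|\psi'|^{p-1})|\psi'|$, by \eqref{mono}. Multiplying these two bounds, we get
\begin{equation}\label{R}
\|R\|_{L^2(I)}^2\le o(1)\cD .
\end{equation}
The remaining terms on $I$ are expanded by Taylor's formula:
\begin{gather*}
\cE=\tfrac12(\psi^2+c^2\phi^2)+O(|\phi|^3),\qquad P(v)-P(V)=-c^2\phi+O(\phi^2),\\
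P(v|V)\,\pt\tilde v=\tfrac s2(c^2)'\phi^2+o(1)\phi^2 .
\end{gather*}
Here we used $\pt\tilde v=-(s+\dot X)V'$ and $(c^2)'=-P''(V)V'$. In particular the last term of \eqref{id} equals $-\sum|Y(z)|^2+o(1)\cD$. Substituting all this into \eqref{id} gives \eqref{en}.

Finally, in the variable $\xi$ the equations for $z$ are \eqref{lin} with $F=\dot X\phi$ and $G=\dot X\psi+R$. The bound on $(F,G)$ follows from \eqref{R}.
\end{proof}

To prove Lemma \ref{causal} we replace $\pt$ by $\lambda\in\mathbb C$:
\begin{equation}\label{res}
\lambda\phi=(s\phi+\psi+F)'-Y(z)V',\qquad \lambda\psi=(s\psi+\tau+G)'-Y(z)U'\qquad(\xi\in I).
\end{equation}

\begin{lemma}\label{freq}
Let $\Theta\le2$. There are $\Lambda$ and $A$ such that, whenever $\re\lambda\ge0$ and $z\in\cH$ solves \eqref{res} with $F,G\in L^2(I)$,
\[
\frac1A\|z\|_\cH^2\le2\re\lambda\,E(z)+B(z)+A\|(F,G)\|_{L^2(I)}^2 .
\]
\end{lemma}

We postpone its proof and first deduce Lemma \ref{causal}.

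\begin{proof}[Proof of Lemma \ref{causal}]
We extend $z$ to all times by solving a uniformly parabolic problem. For $\nu>0$, let $\cL z$ be the right-hand side of \eqref{lin} with $(F,G)=\nu z'$, under Dirichlet conditions at both ends of $I$. This operator is defined by a bounded form on $H_0^1(I)^2$ that satisfies G\aa rding's inequality. It therefore has compact resolvent and generates an analytic semigroup on $L^2(I)^2$.

Let $\langle\cdot,\cdot\rangle$ be the scalar product with $\langle z,z\rangle=2E(z)$. Integration by parts gives, for $z\in H_0^1(I)^2$,
\[
\re\langle\cL z,z\rangle\le-B(z;1)-\kappa\nu\|z'\|_{L^2}^2+C\nu\|z\|_{L^2}^2,
\]
with $\kappa,C$ independent of $\nu$. Since $B(z)\le B(z;1)$, we can fix $\nu$ so small that
\begin{equation}\label{ext}
\re\langle\cL z,z\rangle+B(z)+A\|\nu z'\|_{L^2}^2\le\frac1{2A}\|z\|_\cH^2 .
\end{equation}
If $\cL z=\lambda z$ with $\re\lambda\ge0$, then \eqref{ext} and Lemma \ref{freq} force $z=0$. Hence the semigroup decays exponentially. By G\aa rding's inequality, $\int_0^\infty\|e^{t\cL}z\|_{H^1}^2\dd t\le C\|z\|_{L^2}^2$.

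For $t>t''$ put $z(t)=e^{(t-t'')\cL}z(t'')$. This solves \eqref{lin} with $(F,G)=\nu z'$. Write
\[
\Pi=B(z)+A\|(F,G)\|_{L^2(I)}^2-A^{-1}\|z\|_\cH^2 .
\]
Since $\frac{\mathrm d}{\mathrm dt}E(z)=\re\langle\cL z,z\rangle$, \eqref{ext} gives $\int_{t''}^\infty\Pi\dd t\le E(z(t''))$.

For $t<t'$ put $z(t)=e^{(t'-t)\cL}z(t')$. This solves \eqref{lin} with sources satisfying $\|(F,G)\|_{L^2}\le C\|z\|_{H^1}$, because every term in \eqref{lin} is a $\xi$-derivative. Hence $\int_{-\infty}^{t'}\Pi\dd t\le C\|z(t')\|_{L^2}^2$.

The extended function is continuous in $t$ with values in $L^2(I)$, belongs to $L^2(\R;\cH)$, and solves \eqref{lin} on $\R\times I$. Its Fourier transform in $t$ solves \eqref{res} for almost every $\lambda\in i\R$. Lemma \ref{freq} and Plancherel's theorem give $\int_\R\Pi\dd t\ge0$. Subtracting the integrals over $t>t''$ and $t<t'$ proves the lemma.
\end{proof}

Lemma \ref{freq} is obtained by compactness from the next statement. This is the only place where the condition $\Theta\le2$ is used.

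\begin{lemma}\label{rigid}
Let $\Theta\le2$ and $\re\lambda\ge0$. Suppose that $z\in\cH$ solves \eqref{res} with $F=G=0$, vanishes on $(\ell,\ell+1)$, and satisfies $2\re\lambda\,E(z)+B(z;1)\le0$. Then $z=0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{freq}]
Let $B^0(z;\theta)$ be $B(z;\theta)$ without the integral over $(\ell,\ell+1)$, so that
\[
B(z)=B^0(z;\theta_A)+A\int_\ell^{\ell+1}J\dd\xi .
\]
On $(\ell,\ell+1)$ we have $J\ge\kappa|z|^2$, because $c(v_+)<s$. Since $|\gamma|\le Cb$, we can fix $\Lambda$ so large that, in the layer,
\begin{equation}\label{gard}
\frac s2\bigl(\Lambda c^2+(c^2)'\bigr)|\phi|^2+\gamma\re(\phi\ol{\psi'})+\theta_0b|\psi'|^2\ge\kappa\bigl(|\phi|^2+b|\psi'|^2\bigr).
\end{equation}
The terms of $B^0$ that do not appear in \eqref{gard} are
\[
|Y(z)|^2\qquad\text{and}\qquad\Lambda\int_0^\ell a\Bigl(\frac s2|\psi|^2+\re(\ol\psi\tau)\Bigr)\dd\xi .
\]
They are weakly sequentially continuous on $\cH$, since the map $z\mapsto\psi\in L^2(0,\ell)$ is compact. This compactness follows from Rellich's theorem and the bound $|\psi|^2\le C(1+|\log d|)\|z\|_\cH^2$, which holds because $b\sim d$. Thus $B^0(\cdot\,;\theta)$ is weakly lower semicontinuous for each bounded $\theta\ge\theta_0$.

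Suppose that the lemma fails for every $A=j\in\mathbb N$. Then there are $\lambda_j$ with $\re\lambda_j\ge0$ and solutions $z_j$ with $\|z_j\|_\cH=1$ such that
\begin{equation}\label{contra}
\re\lambda_j\int_0^\ell a\bigl(|\psi_j|^2+c^2|\phi_j|^2\bigr)\dd\xi+B^0(z_j;\theta_j)+j\int_\ell^{\ell+1}J(z_j)\dd\xi+j\|(F_j,G_j)\|_{L^2}^2<\frac1j .
\end{equation}
As $B^0(z_j;\theta_j)$ is bounded, $z_j\to0$ in $L^2(\ell,\ell+1)$ and $(F_j,G_j)\to0$ in $L^2(I)$. Pass to a weak limit $z$ in $\cH$. If $z$ were zero, \eqref{gard} and \eqref{contra} would give $\|z_j\|_\cH\to0$. So $z\ne0$.

By \eqref{res}, $\lambda_jz_j$ is bounded in $H^{-1}(I)$. Since $z\neq0$, the sequence $\lambda_j$ is bounded, and we may assume $\lambda_j\to\lambda$. Then $z$ solves \eqref{res} with $F=G=0$ and vanishes on $(\ell,\ell+1)$. For fixed $i$ we have $\theta_j\ge\theta_i$ when $j\ge i$. Hence \eqref{contra} and lower semicontinuity give $2\re\lambda\,E(z)+B^0(z;\theta_i)\le0$. Letting $i\to\infty$, we contradict Lemma \ref{rigid}.
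\end{proof}

\begin{proof}[Proof of Lemma \ref{rigid}]
\emph{Step 1: equations for the fluxes.} Put $m=s\phi+\psi$ and $n=s\psi+\tau$. By \eqref{res},
\begin{equation}\label{mn0}
m'=\lambda\phi+Y(z)V',\qquad n'=\lambda\psi+Y(z)U'.
\end{equation}
So $m,n\in H^1(I)$ and $m(\ell)=n(\ell)=0$. In the open layer $b>0$, and the equations show that $z$ is smooth there. By the last assertion of Lemma \ref{Lprof},
\begin{equation}\label{mn}
\lambda m=sm'+n',\qquad \lambda n=sn'+(c^2+\gamma)m'+bn''.
\end{equation}
Let $\zeta=n-bm'$ and $\eta=m'/V'$. Subtract $b$ times the derivative of the first equation from the second. By \eqref{k},
\begin{equation}\label{zeta}
\lambda\zeta=s\zeta'+km'.
\end{equation}
Substituting $\zeta=n-\beta\eta$ and $kV'=s^2V'+s\beta'$, we find that \eqref{zeta} is equivalent to
\begin{equation}\label{eta}
s\eta'=\lambda\eta+\lambda\,\frac{sm-n}\beta .
\end{equation}

\emph{Step 2: decay at $\xi=\ell$.} Suppose that $m,n=O(d^\alpha)$ as $\xi\to\ell$, with $0<\alpha\le q$. This holds for $\alpha=1/2$. Then \eqref{eta} and \eqref{sizes} give $\eta=O((1+d^{\,\alpha+1-q})|\log d|)$. Hence $m'=V'\eta$ and $n'=\lambda m-sm'$ are $O((d^{\,q-1}+d^{\,\alpha})|\log d|)$. It follows that $m,n,\zeta=O(d^{\,\min(q,\alpha+1)}|\log d|)$. After finitely many repetitions,
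\begin{equation}\label{decay}
|m|^2+|n|^2+|\zeta|^2=o\bigl(g(V)\bigr)\qquad(\xi\to\ell).
\end{equation}

\emph{Step 3: an invariant cone.} Let $\xi_1$ be the point of the layer where $k=s^2$. Put
\[
k_1=\max(k,s^2),\qquad \omega=1-\frac k{k_1},\qquad Q=2\re(m\ol n)+s|m|^2+\frac s{k_1}|\zeta|^2 .
\]
By \eqref{mn}, \eqref{zeta} and $n=\zeta+bm'$,
\[
Q'=2\re\lambda\Bigl(|m|^2+\frac{|\zeta|^2}{k_1}\Bigr)+s\Bigl(\frac1{k_1}\Bigr)'|\zeta|^2+2b|m'|^2+2\omega\re(\ol\zeta m').
\]
The first two terms on the right are nonnegative. On $(0,\xi_1)$ we have $\omega=0$, so $Q'\ge2b|m'|^2$. On $(\xi_1,\ell)$ we have
\[
0<\omega=-\frac{p\,g'(V)}{s^2}<\Theta\le2,\qquad b\,\frac{(g(V))'}{g(V)}=-s\omega,
\]
and
\[
sQ=|sm+n|^2-|bm'|^2-2\re(\ol\zeta\,bm').
\]
The terms containing $\zeta$ now cancel:
\begin{equation}\label{key}
b\,g(V)\Bigl(\frac Q{g(V)}\Bigr)'=bQ'+s\omega Q\ge(2-\omega)|bm'|^2+\omega|sm+n|^2\ge0 .
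\end{equation}
By \eqref{decay}, $Q/g(V)\to0$ as $\xi\to\ell$. Hence $Q(\xi_1)\le0$. Integrating over $(0,\xi_1)$ and dropping the term $|\zeta|^2$ at the left end, we obtain
\begin{equation}\label{cone}
2\re\bigl(m(0)\ol{n(0)}\bigr)+s|m(0)|^2+2\int_0^{\xi_1}b|m'|^2\dd\xi\le0 .
\end{equation}

\emph{Step 4: the energy flux at $\xi=0$.} From \eqref{mn0} we get, in the layer,
\begin{equation}\label{Jid}
J'=\re\lambda\bigl(|\psi|^2+c^2|\phi|^2\bigr)+b|\psi'|^2+\gamma\re(\phi\ol{\psi'})+\frac s2(c^2)'|\phi|^2+\re\bigl(Y(z)V'(c^2\ol\phi-s\ol\psi)\bigr).
\end{equation}
Since $b\sim d$, we have $\int_0^\ell|b\psi'|^2d^{-1}\dd\xi<\infty$. So $b\psi'\to0$ along a sequence tending to $0$ and along a sequence tending to $\ell$. At both ends $\gamma\to0$ and $c\ne s$. Along these sequences, $z$ therefore converges to the unique solution of
\[
s\phi+\psi=m,\qquad c^2\phi+s\psi=n
\]
at the end point. The limit at $\ell$ is zero. Call the limit at $0$ $(\phi^0,\psi^0)$, and put $c_*=c(v_*)$ and $Z=|\psi^0|^2+c_*^2|\phi^0|^2$. Integrating $(aJ)'$ between the two sequences gives
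\[
2\re\lambda\,E(z)+B(z;1)=-\frac s2Z-c_*^2\re(\phi^0\ol{\psi^0}).
\]
By \eqref{cone},
\[
sZ+(s^2+c_*^2)\re(\phi^0\ol{\psi^0})=\re\bigl(m(0)\ol{n(0)}\bigr)\le0 .
\]
Consequently
\[
0\ge2\re\lambda\,E(z)+B(z;1)\ge\frac s2\,\frac{c_*^2-s^2}{c_*^2+s^2}\,Z .
\]
Since $c_*>s$, we conclude that $Z=0$, so $m(0)=n(0)=0$.

Now \eqref{cone} and \eqref{mn} give $m=n=0$ on $(0,\xi_1)$. The triple $(m,n,\eta)$ solves a regular linear system in the open layer, so it vanishes on $(0,\ell)$. The relations $m=n=0$ say that $\psi=-s\phi$ and that $\phi$ solves a first-order linear equation. By Lemma \ref{Lprof}, $V'$ solves the same equation. Hence $z=\alpha(V',U')$ for some $\alpha\in\mathbb C$, and \eqref{mn0} becomes
\[
\alpha\Bigl(\lambda+\int_0^\ell a(V')^2(c^2+s^2)\dd\xi\Bigr)=0 .
\]
As $\re\lambda\ge0$, we get $\alpha=0$.
\end{proof}

The proof of Proposition \ref{P1} is now complete.

\section{Uniform estimates II}

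In this section we prove Proposition \ref{P2}. Since $N\le\delta$, the functions $v$, $1/v$, $S$ and $\pt v=\px u$ are bounded by $C$. Let $\chi=e^{-|x-y|}$. All bounds below are uniform in $y$.

\begin{lemma}\label{ut}
If $T\le t'<t''\le\min(t'+1,t_1)$, then $\int_{t'}^{t''}\!\int\chi|\pt w|^2\dd x\dd t\le C$.
\end{lemma}

\begin{proof}
Let $D_hf=(f(t)-f(t-h))/h$. Multiply $\pt u=\px S$ by $\chi D_hu$ and integrate over $(t'+h,t'')\times\R$. This gives
\[
\iint\chi\,\pt u\,D_hu=-\iint\chi SD_h\px u-\iint\chi'SD_hu .
\]
By the convexity of $|\cdot|^{p+1}$,
\[
-SD_h\px u\le-\frac{\mu(v)}{p+1}D_h|\px u|^{p+1}+P(v)D_h\px u .
\]
The factors $\mu(v)$ and $P(v)$ are bounded and Lipschitz in $t$, and $\px u$ is bounded. Moving $D_h$ onto these factors shows that $-\iint\chi SD_h\px u\le C$. Letting $h\to0$ gives $\iint\chi|\pt u|^2\le C+C\iint\chi|\pt u|$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
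(i) Let $t_0$ be the time given by Theorem \ref{local}. It depends only on $K$, and that theorem gives the required bounds on $[T,T+t_0]$. For $t\ge T+t_0/2$, apply Lemma \ref{diff} to $w(\cdot+h,\cdot)$ and $w$, starting from $t'\in[t-t_0/2,t]$. Divide by $h^2$, average over $t'$, use Lemma \ref{ut}, and let $h\to0$. With $t''=\min(t+1,t_1)$ we obtain
\[
\operatorname*{ess\,sup}_{[t,t'']}\int\chi|\pt w|^2\dd x+\int_t^{t''}\!\!\int\chi|\pt S|^2\le C_K .
\]
Since $\px S=\pt u$ and $\px u=\pt v$, (i) follows from \eqref{holder}.

(ii) With $r$ as in \eqref{ode}, we have at each $x$
\[
\pt r(v)=\sigma^{-1}\bigl(S+P(v)\bigr),\qquad \pt r(\tilde v)=\sigma^{-1}\bigl(\tilde S+P(\tilde v)\bigr)+O\Bigl(\sum|\dot X|+\frac\iota t\Bigr).
\]
Let $\varphi=r(v)-r(\tilde v)$, so that $|\varphi|\sim|\phi|$. The difference $P(v)-P(\tilde v)$ has the sign of $-\varphi$ and modulus at least $\kappa|\varphi|$. Because $p>1$, the slope of $\sigma^{-1}$ is bounded below on bounded sets. Hence
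\[
\pt|\varphi|\le-\kappa|\varphi|+C\Bigl(\sum|\dot X|+\frac\iota t\Bigr)\qquad\text{whenever }|\varphi|\ge C\|S-\tilde S\|_{L^\infty}.
\]
This implies (ii).

(iii) Let $0<h<1$. If $t\le T+h^2$, then (i) gives $\|(S-\tilde S)(t)\|_{L^\infty}\le N(T)+C_Kh^{1/2}$. If $t>T+h^2$, we compare $(S-\tilde S)(t,y)$ with its average over $[t-h^2,t]\times[y,y+h]$. By (i), \eqref{Spt} and Proposition \ref{P1},
\[
\|(S-\tilde S)(t)\|_{L^\infty}\le C_Kh^{1/2}+Ch^{-3}\bigl(\varepsilon+\varepsilon^{2/(p+1)}+\iota/T\bigr).
\]
Choose first $h$ and then $\varepsilon_0$ small. In view of \eqref{N0}, $\|S-\tilde S\|_{L^\infty}$ is then as small as we wish on $[T,t_1]$, independently of $t_1$. Also $|\dot X|\le C\varepsilon$ by Proposition \ref{P1}. Now (ii) with $t'=T$ gives $N\le\delta/2$.
\end{proof}

\section{Asymptotic behavior}

It remains to prove \eqref{asym}. Propositions \ref{P1} and \ref{P2} now hold on $[T,\infty)$. The Gagliardo--Nirenberg inequality
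\[
\|\psi\|_{L^\infty}^{3p+1}\le C\|\psi\|_{L^2}^{2p}\|\px\psi\|_{L^{p+1}}^{p+1}
\]
shows that $\|\psi(t)\|_{L^\infty}^{3p+1}$ is integrable in time. It is uniformly continuous by Proposition \ref{P2}(i), so $\|\psi(t)\|_{L^\infty}\to0$.

Next, by \eqref{shift}, $\dot X$ is a constant plus the integral of $w(t,\cdot)$ against a continuous, compactly supported kernel translated by $st+X(t)$. The function $w$ is bounded and uniformly continuous in $t$, uniformly in $x$. Hence $\dot X$ is uniformly continuous. It is also square integrable, so $\dot X(t)\to0$.

\begin{lemma}\label{Slim}
We have $\|(S-\tilde S)(t)\|_{L^\infty}\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Take any $t_j\to\infty$ and $y_j\in\R$. By Proposition \ref{P2}(i), a subsequence of $(S-\tilde S)(t_j+t,y_j+x)$ converges locally uniformly to a continuous function $S_\infty$. By \eqref{pateq},
\[
\pt\psi=\px(S-\tilde S)+\sum\dot XU' .
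\]
Since $\psi$ and $\dot X$ tend to zero uniformly, $S_\infty$ does not depend on $x$. For every $L>0$, \eqref{Spt} and Proposition \ref{P1} give
\[
L\int_0^1|S_\infty|\dd t=\lim_{j\to\infty}\int_{t_j}^{t_j+1}\!\!\int_{y_j}^{y_j+L}|S-\tilde S|\dd x\dd t\le C\sqrt L .
\]
Letting $L\to\infty$ gives $S_\infty=0$ for $0\le t\le1$. Thus $(S-\tilde S)(t_j,y_j)\to0$ along the subsequence, which proves the lemma.
\end{proof}

Proposition \ref{P2}(ii) with $t'=t/2$ now gives $\|\phi(t)\|_{L^\infty}\to0$. Finally, \eqref{ux} and Lemma \ref{Lrar} give $\|\px\psi(t)\|_{L^\infty}\to0$. This completes the proof of Theorem \ref{main}.

\section{Unstable shock profiles}

In this section we prove Theorem \ref{inst}. The eigenvalue problem is
\begin{equation}\label{eig}
\lambda\phi=(s\phi+\psi)',\qquad\lambda\psi=(s\psi+\tau)'\qquad(\xi\in\R),
\end{equation}
with $(\phi,\psi)\in L^2(\R)$ and $\int_0^\ell b|\psi'|^2\dd\xi<\infty$.

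We solve \eqref{mn} in the layer with the independent variable $y=V(\xi)$. Thus $\mathrm d\xi=s(\mu/g)^{1/p}\mathrm dy$ is a finite measure on $(v_*,v_+)$. With $M=n+sm$, the first equation of \eqref{mn} and equation \eqref{eta} lead to
\begin{equation}\label{volt}
m(y)=-\int_y^{v_+}\!\eta\dd y',\qquad M(y)=-\lambda\int_y^{v_+}\!m\dd\xi,\qquad \eta(y)=1-\frac\lambda s\int_y^{v_+}\!\Bigl(\eta+\frac{2sm-M}\beta\Bigr)\dd\xi .
\end{equation}
Near $v_+$ we have $|m|+|M|\le C\beta\sup_{[y,v_+]}|\eta|$. So successive approximation gives a solution on $(v_*,v_+]$ that is entire in $\lambda$.

To control it near $v_*$, fix $y_1\in(v_*,v_+)$. On $(v_*,y_1]$ we have $\beta\sim y-v_*$, with constants depending on $y_1$. By Fubini's theorem, each of the quantities
\[
|M(y)-M(y_1)|,\qquad (y-v_*)|\eta(y)-\eta(y_1)|,\qquad |m(y)-m(y_1)+(y_1-y)\eta(y_1)|
\]
is at most
\begin{equation}\label{gr}
C\int_y^{y_1}\bigl(|m|+|M|+(y'-v_*)|\eta|\bigr)\dd\xi,
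\end{equation}
locally uniformly in $\lambda$. By Gronwall's inequality the integrand is bounded. So $m$ and $M$ have limits at $v_*$, and
\[
D(\lambda)=M(v_*)-(s+c_*)m(v_*)
\]
is an entire function.

\begin{lemma}\label{evans}
If $D(\lambda)=0$ and $\re\lambda>0$, then $\lambda$ is an eigenvalue of \eqref{eig}.
\end{lemma}

\begin{proof}
Return to the variable $\xi$. The hypothesis says that $n=c_*m$ at $\xi=0$. Extend $m,n$ by zero for $\xi\ge\ell$, and by
\[
m=m(0)\,e^{\lambda\xi/(s+c_*)},\qquad n=c_*m\qquad(\xi\le0).
\]
They are continuous and solve \eqref{mn} on each of the three intervals. By \eqref{eta}, $\eta=O(d^{\,1-q})$ near $\xi=0$, so $m'$ and $n'$ are bounded. Put $(\phi,\psi)=(m',n')/\lambda$. This pair lies in $L^2(\R)$, and it is nonzero because $\eta\to1$ as $\xi\to\ell$. It satisfies $s\phi+\psi=m$ and $s\psi+\tau=n$, and hence \eqref{eig}. Finally, $J$ is bounded, so \eqref{Jid} without its last term gives $\int_0^\ell b|\psi'|^2\dd\xi<\infty$.
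\end{proof}

We now concentrate the measure $\mathrm d\xi$ at a point $y_0\in(v_*,v_+)$. Let $\rho_h$ be a nonnegative Friedrichs mollifier supported in $[-h,h]$. For small $h$ choose
\[
\mu(y)=\bigl(h+g(y)^{1/p}\rho_h(y-y_0)\bigr)^p ,
\]
which means $\mu=h^p$ outside $[y_0-h,y_0+h]$. This function is smooth and positive, and
\[
\mathrm d\xi=s\bigl(hg^{-1/p}+\rho_h(y-y_0)\bigr)\mathrm dy .
\]
Put $d_0=v_+-y_0$ and $\Theta_0=pg(y_0)/(s^2d_0)$. We let $h\to0$. All limits below are locally uniform in $\lambda$.

The interval $(y_0+h,v_+)$ has measure $O(h)$, so $(m,M,\eta)\to(-d_0,0,1)$ at $y_0+h$.

On $[y_0-h,y_0+h]$ use the variable $\varrho=s^{-1}\int_y^{y_0+h}\mathrm d\xi$, which ranges over $[0,1+O(h)]$. Gronwall's inequality bounds the solution there, and $m$ and $\beta$ change by $O(h)$. In the limit, \eqref{volt} becomes
\[
M=s\lambda d_0\varrho,\qquad \frac{\mathrm d\eta}{\mathrm d\varrho}=-\lambda\eta+\frac{\lambda(2+\lambda\varrho)}{\Theta_0},\qquad \eta|_{\varrho=0}=1 .
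\]
At $\varrho=1$ the solution is
\[
\eta_1(\lambda)=\frac{\lambda+1+(\Theta_0-1)e^{-\lambda}}{\Theta_0}.
\]

The interval $(v_*,y_0-h)$ again has measure $O(h)$. Applying \eqref{gr} with $y_1=y_0-h$, we conclude that
\[
D(\lambda)\to s\lambda d_0+(s+c_*)\bigl(d_0+(y_0-v_*)\eta_1(\lambda)\bigr).
\]
As $y_0\to v_+$ we have $d_0\to0$ and $\Theta_0\to\Theta$. The right-hand side then tends to a positive multiple of
\begin{equation}\label{hayes}
\lambda+1+(\Theta-1)e^{-\lambda},
\end{equation}
a function studied by Hayes \cite{Ha}. For $2\pi/3\le\vartheta<\pi$, the number $\lambda=-1-\vartheta\cot\vartheta+i\vartheta$ has positive real part. It is a zero of \eqref{hayes} exactly when
\[
\Theta-1=\frac\vartheta{\sin\vartheta}\,e^{-1-\vartheta\cot\vartheta}.
\]
The right-hand side equals $2.98\ldots$ at $\vartheta=2\pi/3$ and tends to $\infty$ as $\vartheta\to\pi$. So \eqref{hayes} has a zero with positive real part whenever $\Theta\ge4$. Choose first $y_0$ close to $v_+$ and then $h$ small. By Hurwitz's theorem $D$ has a zero with positive real part, and Lemma \ref{evans} completes the proof of Theorem \ref{inst}.

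\end{document}
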